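\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\divv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Intrinsic Lipschitz minimizers in sub-Finsler Heisenberg groups]{The regularity and Bernstein problems for intrinsic Lipschitz graphs in sub-Finsler Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{53C17, 49Q05, 35R03}
\keywords{Intrinsic Lipschitz graphs; regularity; Bernstein problem; sub-Finsler perimeter}

\begin{document}

\begin{abstract}
For each $n\geq 2$, we construct a smooth, uniformly convex norm whose sub-Finsler perimeter in $\hh^n$ has two global minimizers bounded by entire intrinsic Lipschitz graphs. One is a singular cone. The other is smooth, non-characteristic and not flat. The norm can be taken even, or else arbitrarily close to the Euclidean norm. The Euclidean norm itself is not covered.
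\end{abstract}

\maketitle

\section{Introduction}

In Euclidean space, a bound on the slope of a minimal graph has two classical consequences. By the theorem of De Giorgi and Nash \cite{DG,Nash}, a Lipschitz minimal graph is smooth. By a theorem of Moser \cite{Moser}, an entire Lipschitz minimal graph is a hyperplane. Both hold in every dimension, and for every smooth, uniformly elliptic anisotropic area. Without the slope bound, singular cones and non-flat entire graphs appear in high dimension \cite{BDG}, and they appear earlier when the area is anisotropic \cite{Morgan,MY}.

\medskip
In the Heisenberg group $\hh^n$, the role of Lipschitz graphs is played by the \emph{intrinsic Lipschitz graphs} of Franchi, Serapioni and Serra Cassano \cite{FSSC06}. They are the sets by which one approximates minimizers of the horizontal perimeter \cite{Monti14}. The role of the anisotropic area is played by the \emph{sub-Finsler perimeter} $P_\phi$, which weighs the horizontal normal with a possibly asymmetric norm $\phi$ \cite{PR,FMRS,GPPV}. The Euclidean norm gives the usual horizontal perimeter. The two classical theorems thus lead to two questions about a minimizer bounded by an intrinsic Lipschitz graph.
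\begin{enumerate}
\item[(Q1)] Is its horizontal normal continuous?
\item[(Q2)] If the graph is entire and smooth, is it a vertical hyperplane?
\end{enumerate}

\medskip
In $\hh^1$ the answers are known. The answer to (Q1) is negative: a basic example is the cone $t=xy+\eps x|x|$, and many more are available \cite{MSV,Ritore,NGR,GPR}. The answer to (Q2) is positive, by Barone Adesi, Serra Cassano and Vittone \cite{BSV} for the Euclidean norm and by Giovannardi and Ritor\'e \cite{GR} in the sub-Finsler case.

\medskip
When $n\geq 2$ one expects more regularity, because the horizontal tangent directions of a non-characteristic hypersurface are bracket generating. Indeed, Capogna, Citti and Manfredini \cite{CCM} proved that minimal intrinsic graphs obtained by vanishing viscosity are smooth if they are Lipschitz in the \emph{Euclidean} sense. Whether an intrinsic Lipschitz bound suffices is a basic problem of the regularity theory, see \cite{Monti15}. As for rigidity, smooth non-flat entire minimizing graphs were found in \cite{BSV} for $n\geq5$, and recently by Giovannardi and Verzellesi \cite{GV} for all $n\geq 2$. These graphs have unbounded slope, so they do not decide (Q2). To our knowledge, neither question had been answered for any norm when $n\geq2$.

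\medskip
We show that, for sub-Finsler perimeters, both answers are negative in every $\hh^n$ with $n\geq 2$. Below, $\N$ is the set of smooth, uniformly convex, possibly asymmetric norms on $\rr^{2n}$, with the $C^\infty$ topology. The definitions are in Section \ref{sec:prel}.

\begin{theorem}\label{thm:main}
Let $n\geq 2$. There exist $\phi\in\N$ and hypersurfaces $\Sigma,S\subseteq\hh^n$ such that:
\begin{enumerate}
\item each of $\Sigma$ and $S$ bounds a global minimizer of $P_\phi$, and is an entire intrinsic Lipschitz graph along $X_1$;
\item $\Sigma$ is a cone, it is smooth and non-characteristic outside the $n$-dimensional subspace $L=\{x=0,\ t=0\}$, and its horizontal normal has no limit at any point of $L$;
\item $S$ is smooth and non-characteristic, and is not a vertical hyperplane;
\item the blow-down of $S$ is $\Sigma$.
\end{enumerate}
The norm $\phi$ can be chosen even. Alternatively, it can be chosen in any given neighborhood of the Euclidean norm in $\N$.
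\end{theorem}

The dilations of $S$ are smooth minimizers with a common intrinsic Lipschitz constant, and they converge to $\Sigma$. Hence there is not even an a priori modulus of continuity for the normal of smooth solutions. The singularity does not depend on a fine tuning of the norm.

\begin{theorem}\label{thm:open}
Let $n\geq 2$. There is an open set $\mathcal U\subseteq\N$ such that every $\phi\in\mathcal U$ admits a hypersurface $\Sigma$ as in \textup{(1)} and \textup{(2)} of Theorem \ref{thm:main}. The set $\mathcal U$ contains even, real-analytic norms, and its closure contains the Euclidean norm.
\end{theorem}

We do not settle (Q1) and (Q2) for the Euclidean norm. What Theorem \ref{thm:main} gives in that case is an obstruction: no positive answer valid for all slopes can be stable under smooth perturbations of the norm. In particular, it cannot follow from ellipticity alone, as the theorems of De Giorgi, Nash and Moser do.

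\medskip
Our starting point is the idea of \cite{GV}: perturb the paraboloid $t=\langle x,y\rangle$ by a function of $x$ alone. For the graph
\begin{equation}\label{eq:ansatz}
t=\langle x,y\rangle+u(x),
\end{equation}
the horizontal normal is parallel to $(Du,2x)$. Writing the variables of $\phi$ as $(p,q)\in\rr^n\times\rr^n$, minimality reduces to
\begin{equation}\label{eq:reduced}
\divv\big(D_p\phi(Du,2x)\big)=0\qquad\text{in }\rr^n\setminus\{0\}.
\end{equation}
For the Euclidean norm, \cite{GV} provides a smooth solution $U$ with $U_1=\partial U/\partial x_1\geq1$, which removes the characteristic points of the paraboloid. However, $U$ grows less than quadratically, whereas a bounded slope requires $u_1\geq c|x|$. We therefore add a small multiple of
\[
g(x)=x_1|x|.
\]
The reason why this can be done is that the second argument of $\phi$ in \eqref{eq:reduced} does not involve the unknown. So, if the Euclidean norm is sheared into
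\begin{equation}\label{eq:shear}
(p,q)\longmapsto\sqrt{|p-\eps Dg(q/2)|^2+|q|^2},
\end{equation}
then solutions are simply shifted by $\eps g$. The function \eqref{eq:shear} is neither smooth nor convex near $\{q=0\}$, and the normals of $S$ do reach that set. The following result overcomes this difficulty.

\begin{theorem}\label{thm:pde}
Let $n\geq2$. For all small $\eps>0$ there exist $\phi_\eps\in\N$ and $u^\eps\in C^\infty(\rr^n)$ such that both $\eps g$ and $u^\eps$ solve \eqref{eq:reduced} with $\phi=\phi_\eps$, and
\begin{equation}\label{eq:bounds}
u^\eps_1\geq\eps(1+|x|),\qquad |Du^\eps|\leq C(1+|x|),\qquad u^\eps-\eps g=o(|x|^2)\quad\text{as }|x|\to\infty .
\end{equation}
Moreover, $\phi_\eps$ tends to the Euclidean norm in $\N$ as $\eps\to0$, and
\begin{equation}\label{eq:hess}
D^2_{pp}\phi_\eps(\eps Dg(x),2x)=\frac{I}{2|x|}\qquad\text{for }x\neq0 .
\end{equation}
\end{theorem}

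As in the Euclidean examples of \cite{Morgan,Mooney}, we choose the hypersurface first and the integrand afterwards. The argument has three steps.
\begin{enumerate}
\item We cut off $g$ near the origin. The shear \eqref{eq:shear} becomes smooth, but it is no longer homogeneous.
\item We add a function of $q$ alone, which does not affect \eqref{eq:reduced}. It is chosen so that Euler's identity holds along the normals of the candidate solution.
\item We restrict the resulting Lagrangian to a suitable star-shaped hypersurface, and extend it homogeneously. This is where we use that $U$ has no characteristic points.
\end{enumerate}
Even norms are then obtained from the fact that the normals of an intrinsic Lipschitz graph lie in a spherical cap. The even norms produced in this way are not close to the Euclidean one.

\section{Preliminaries}\label{sec:prel}

\subsection{Heisenberg groups}
We follow the conventions of \cite{GV}. Points of $\hh^n$ are written $(x,y,t)\in\rr^n\times\rr^n\times\rr$, and
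\[
(x,y,t)\cdot(x',y',t')=\big(x+x',\,y+y',\,t+t'+\langle x',y\rangle-\langle x,y'\rangle\big).
\]
The left-invariant horizontal frame is $X_i=\partial_{x_i}+y_i\partial_t$, $Y_i=\partial_{y_i}-x_i\partial_t$. We identify the horizontal vector $\sum_i(p_iX_i+q_iY_i)$ with $v=(p,q)\in\rr^{2n}$. A \emph{cone} is a set invariant under the dilations $\delta_\lambda(x,y,t)=(\lambda x,\lambda y,\lambda^2t)$, $\lambda>0$. A point of a $C^1$ hypersurface is \emph{characteristic} if all the $X_i$ and $Y_i$ are tangent to the hypersurface there. A \emph{vertical hyperplane} is an affine hyperplane parallel to the $t$-axis.

\subsection{Norms and perimeter minimizers}
Let $\N$ be the set of positively $1$-homogeneous functions $\phi$ on $\rr^{2n}$ that are smooth and positive outside the origin, and such that $D^2\phi(v)$ is positive definite on $v^\perp$ for all $v\neq0$. By restriction, $\N$ is an open subset of $C^\infty(\sph^{2n-1})$. We call $\phi$ \emph{even} if $\phi(-v)=\phi(v)$. Each $\phi\in\N$ is convex, so
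\begin{equation}\label{eq:fenchel}
\langle D\phi(v),v'\rangle\leq\phi(v'),\qquad\langle D\phi(v),v\rangle=\phi(v),\qquad v\neq0,\ v'\in\rr^{2n}.
\end{equation}

A set $E$ has \emph{locally finite horizontal perimeter} \cite{FSSC01} if there are a Radon measure $\mu_E$ and a unit horizontal field $\nu_E$ such that
\[
\int_E\divv\mathcal V=-\int\langle\mathcal V,\nu_E\rangle\,d\mu_E
\]
for every smooth, compactly supported, horizontal field $\mathcal V$. For such a set we put
\[
P_\phi(E,\Om)=\int_\Om\phi(\nu_E)\,d\mu_E .
\]
We say that $E$ is a \emph{global minimizer} of $P_\phi$ if $P_\phi(E,\Om)\leq P_\phi(F,\Om)$ whenever $\Om$ is open and bounded, $F$ has locally finite horizontal perimeter, and $E\triangle F\Subset\Om$.

\subsection{Perturbations of the paraboloid}
For $u\in C^1(\rr^n)$, set
\[
G_u=\langle x,y\rangle+u(x)-t,\qquad E_u=\{G_u>0\},\qquad S_u=\{G_u=0\},\qquad V_u(x)=(Du(x),2x).
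\]
Then $X_iG_u=u_i$ and $Y_iG_u=2x_i$. So the characteristic points of $S_u$ are those at which $V_u=0$. By the divergence theorem, $\mu_{E_u}$ is absolutely continuous with respect to the Euclidean area of $S_u$, and $\nu_{E_u}=V_u/|V_u|$. The next statement is a standard calibration argument, cf.\ \cite{BSV}.

\begin{proposition}\label{prop:calibration}
Let $n\geq2$ and $\phi\in\N$. If $u\in C^1(\rr^n)\cap C^2(\rr^n\setminus\{0\})$ solves \eqref{eq:reduced}, then $E_u$ is a global minimizer of $P_\phi$.
\end{proposition}

\begin{proof}
The field $\mathcal V(x)=D\phi(V_u(x))$ is bounded, and it is $C^1$ for $x\neq0$. Its first $n$ components form a divergence-free field in $\rr^n\setminus\{0\}$, whose flux through $\partial B_r$ against a bounded test function is $O(r^{n-1})$. Hence this field is divergence-free in $\rr^n$ in the sense of distributions.

Let $\mathcal V^j$ be mollifications of $\mathcal V$ in $\rr^n$, regarded as horizontal fields on $\hh^n$ that depend only on $x$. Since the $Y_i$ annihilate functions of $x$, we have $\divv\mathcal V^j=0$. By \eqref{eq:fenchel}, $\langle\mathcal V^j,v'\rangle\leq\phi(v')$ for all $v'$.

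Write $E=E_u$, and let $E\triangle F\Subset\Om$. The vector measures $\nu_E\mu_E$ and $\nu_F\mu_F$ agree outside $\overline{E\triangle F}$. Testing with $\zeta\mathcal V^j$, where $\zeta\in C^\infty_c(\Om)$ equals $1$ near this compact set, we get
\[
\int_\Om\langle\mathcal V^j,\nu_E\rangle\,d\mu_E=\int_\Om\langle\mathcal V^j,\nu_F\rangle\,d\mu_F\leq P_\phi(F,\Om).
\]
The fields $\mathcal V^j$ converge boundedly to $\mathcal V$ outside $\{x=0\}$, which is $\mu_E$-negligible. By \eqref{eq:fenchel}, the left-hand side tends to $P_\phi(E,\Om)$.
\end{proof}

\subsection{Intrinsic Lipschitz graphs}
Let $\W=\{x_1=0\}$. For $w=(\xi,\eta,\tau)\in\W$, put $\|w\|=\max\{|(\xi,\eta)|,|\tau|^{1/2}\}$. An \emph{entire intrinsic graph along $X_1$} is a set
\[
S=\{w\cdot\exp(\varphi(w)X_1):w\in\W\},\qquad\varphi:\W\to\rr .
\]
It is \emph{intrinsic Lipschitz} \cite{FSSC06} if there is $\ell\geq0$ such that $|h|\leq\ell\|w\|$ whenever $w\in\W$, $h\in\rr$, and both $P$ and $P\cdot w\cdot\exp(hX_1)$ belong to $S$.

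\begin{proposition}\label{prop:lipschitz}
Let $u\in C^1(\rr^n)$. Assume that, for some $a\geq0$ and $C\geq c>0$,
\begin{equation}\label{eq:slope}
u_1\geq c(a+|x|),\qquad|Du|\leq C(a+|x|)\qquad\text{in }\rr^n .
\end{equation}
Then $S_u$ is an entire intrinsic Lipschitz graph along $X_1$.
\end{proposition}

\begin{proof}
Let $P=(x,y,t)$, $w=(\xi,\eta,\tau)\in\W$ and $z=x+\xi$. The group law gives
\begin{align}
G_u(P\cdot w)-G_u(P)&=2\langle z,\eta\rangle-\langle\xi,\eta\rangle-\tau+u(z)-u(x),\label{eq:inc1}\\
G_u(P\cdot w\cdot\exp(hX_1))-G_u(P\cdot w)&=u(z+he_1)-u(z).\label{eq:inc2}
\end{align}
The integral $\int_0^{|h|}|z\pm se_1|\,ds$ is at least $h^2/4$, and also at least $|h||z|-h^2/2$. Hence it is at least $|h|(|z|+|h|)/7$. By \eqref{eq:slope}, it follows that \eqref{eq:inc2} is strictly increasing in $h$, and that
\begin{equation}\label{eq:inc3}
|u(z+he_1)-u(z)|\geq\frac c7\,|h|\,(a+|z|+|h|).
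\end{equation}
Taking $P=0$, we see that each line $h\mapsto w\cdot\exp(hX_1)$ meets $S_u$ exactly once. So $S_u$ is an entire intrinsic graph.

By \eqref{eq:slope} again, the absolute value of \eqref{eq:inc1} is at most $(C+2)\|w\|(a+|z|+\|w\|)$. If $P$ and $P\cdot w\cdot\exp(hX_1)$ lie on $S_u$, then \eqref{eq:inc1} and \eqref{eq:inc2} add up to zero. Therefore
\[
\frac c7\,|h|\,(a+|z|+|h|)\leq(C+2)\|w\|\,(a+|z|+\|w\|),
\]
which forces $|h|\leq7c^{-1}(C+2)\|w\|$.
\end{proof}

\subsection{The solution of Giovannardi and Verzellesi}
We use the following facts from \cite{GV}.

\begin{proposition}\label{prop:GV}
Let $n\geq2$. There exist $U\in C^\infty(\rr^n)$, $\gamma\in(0,\frac13)$ and $C>0$ such that
\[
\divv\left(\frac{DU}{\sqrt{|DU|^2+4|x|^2}}\right)=0,\qquad U_1\geq1,\qquad|U|\leq C(1+|x|)^{1+2\gamma},\qquad|DU|\leq C(1+|x|).
\]
\end{proposition}

\begin{proof}
The first two properties are \cite[Theorem 1.2]{GV}. The other two follow from the estimates in its proof, as we now explain. In \cite[\S3.6]{GV}, $U$ is the limit in $C^2_{\mathrm{loc}}(\rr^n\setminus\{0\})$ of smooth solutions $U^i$ of
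\begin{equation}\label{eq:regularized}
\divv\left(\frac{Du}{\sqrt{|Du|^2+4|x|^2+\theta^2}}\right)=0
\end{equation}
on balls $B_{R_i}$, where $R_i\to\infty$ and $\theta=\theta_i\in(0,1]$. The height estimate of \cite[\S3.3]{GV}, together with the oddness of $U^i$ in $x_1$, gives $|U^i|\leq C|x_1|(1+|x|^2)^\gamma$, with $C$ and $\gamma\in(0,\frac13)$ depending only on $n$. This is the third property.

The gradient estimate of \cite[\S3.4]{GV} says, in particular, that a solution $u\in C^\infty(\overline B_2)$ of \eqref{eq:regularized} with $\theta\in(0,1]$ and $|u|\leq M$ satisfies $|Du|\leq C(n,M)$ on $\partial B_1$. For $\lambda\geq1$ and large $i$, apply it to $\lambda^{-2}U^i(\lambda x)$. This function solves \eqref{eq:regularized} with $\theta=\theta_i/\lambda$, and it is bounded on $B_2$ independently of $i$ and $\lambda$. Letting $i\to\infty$, we obtain $|DU|\leq C\lambda$ on $\partial B_\lambda$. On $B_1$, the gradient is bounded by continuity.
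\end{proof}

\section{Proof of the main results}

From now on $n\geq2$, and $U$ is the function of Proposition \ref{prop:GV}. We write
\[
W=|V_U|\geq1,\qquad\sigma=\frac{DU}{W},\qquad\Theta=\frac{2x}{W},
\]
so that $\divv\sigma=0$. We also note that $g(x)=x_1|x|$ satisfies
\begin{equation}\label{eq:g}
g\in C^1(\rr^n)\cap C^\infty(\rr^n\setminus\{0\}),\qquad g_1\geq|x|,\qquad|Dg|\leq2|x|.
\end{equation}

\subsection{The candidate solution}\label{sec:candidate}
Since $D\Theta(0)=2I/W(0)$, we can fix $r_0>0$ such that
\begin{equation}\label{eq:r0}
|D\Theta-D\Theta(0)|\leq\frac1{2W(0)}\qquad\text{on }\overline B_{r_0},
\end{equation}
in the operator norm. Since $W\leq C(1+|x|)$, we can then fix $m\in(0,\frac14]$ such that
\begin{equation}\label{eq:m}
|\Theta(x)|\geq4m\qquad\text{for }|x|\geq r_0 .
\end{equation}
Choose a smooth, non-decreasing function $\rho$ on $[0,\infty)$ that vanishes near $0$ and satisfies $\rho(r)=r$ for $r\geq m/4$. For $\eps\in[0,\frac12]$, define
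\[
\tilde g(x)=x_1\rho(|x|),\qquad u^\eps=U+\eps\tilde g,\qquad W_\eps=|V_{u^\eps}|,\qquad\Theta_\eps=\frac{2x}{W_\eps}.
\]
We have $\tilde g_1\geq\rho(|x|)\geq\max\{0,|x|-m/4\}$ and $|D\tilde g|\leq C|x|$. With Proposition \ref{prop:GV}, this shows that $W_\eps\geq1$ and that $u^\eps$ satisfies \eqref{eq:bounds}.

The next statement provides the star-shaped hypersurface mentioned in the introduction.

\begin{proposition}\label{prop:slice}
There exist $\eps_0\in(0,\frac12]$ and functions $R_\eps:\rr^n\to[1,\infty)$, smooth jointly in $\eps\in[0,\eps_0]$ and in the space variable, such that
\begin{equation}\label{eq:slice}
R_\eps(\Theta_\eps(x))=W_\eps(x)\qquad\text{whenever }|\Theta_\eps(x)|<2m .
\end{equation}
\end{proposition}

\begin{proof}
Since $2|x|\leq W$, we have $W_\eps\leq(1+C\eps)W$. So, by \eqref{eq:r0} and \eqref{eq:m}, for small $\eps$,
\[
|\Theta_\eps|\geq3m\quad\text{outside }B_{r_0},\qquad\left|D\Theta_\eps-\frac{2I}{W(0)}\right|\leq\frac1{W(0)}\quad\text{on }\overline B_{r_0}.
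\]
The second inequality makes $\Theta_\eps$ a diffeomorphism of $B_{r_0}$ onto an open set containing $0$. By the first, the boundary of this set does not meet $B_{3m}$, so the set contains $B_{3m}$. The inverse $\Xi_\eps:B_{3m}\to B_{r_0}$ is jointly smooth, by the implicit function theorem. Take $\chi\in C^\infty_c(B_{3m})$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_{2m}$, and put
\[
R_\eps=\chi\,(W_\eps\circ\Xi_\eps)+1-\chi\geq1 .
\]
If $|\Theta_\eps(x)|<2m$, then $x\in B_{r_0}$, so $\Xi_\eps(\Theta_\eps(x))=x$. This gives \eqref{eq:slice}.
\end{proof}

\subsection{The sheared Lagrangian}
Set
\[
f=\langle\sigma,\,D^2\tilde g\,x-D\tilde g\rangle,\qquad\kappa(x)=\int_0^1\frac{f(sx)}{s^2}\,ds .
\]
The function $f$ is smooth and vanishes near the origin. It also vanishes for $|x|\geq m/4$, because there $D\tilde g=Dg$ is $1$-homogeneous. Hence $\kappa\in C^\infty(\rr^n)$. From the identity $\kappa(\lambda x)=\lambda\int_0^\lambda s^{-2}f(sx)\,ds$ we deduce
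\begin{equation}\label{eq:kappa}
\langle x,D\kappa\rangle-\kappa=f,\qquad\kappa(\lambda x)=\lambda\kappa(x)\quad\text{if }\min\{|x|,\lambda|x|\}\geq\frac m4 .
\end{equation}
Define
\[
\Lambda_\eps(p,q)=\sqrt{|p-\eps D\tilde g(q/2)|^2+|q|^2}+\eps\,\kappa(q/2).
\]

\begin{proposition}\label{prop:lagrangian}
The function $\Lambda_\eps(v)$ is smooth jointly in $\eps$ and $v\neq0$, and $\Lambda_0(v)=|v|$. Moreover,
\begin{equation}\label{eq:homog}
\Lambda_\eps(\lambda v)=\lambda\Lambda_\eps(v)\qquad\text{if }v=(p,q)\text{ and }\min\{|q|,\lambda|q|\}\geq\frac m2 .
\end{equation}
Finally, for every $x\in\rr^n$, at the point $v=V_{u^\eps}(x)$,
\begin{equation}\label{eq:euler}
D_p\Lambda_\eps(v)=\sigma(x),\qquad\langle D\Lambda_\eps(v),v\rangle=\Lambda_\eps(v).
\end{equation}
\end{proposition}

\begin{proof}
Since $D\tilde g(0)=0$, the expression under the square root vanishes only at $v=0$. This gives the smoothness. Property \eqref{eq:homog} follows from \eqref{eq:kappa} and the homogeneity of $Dg$.

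Let $v=(p,q)=V_{u^\eps}(x)$. Then $q=2x$ and $p-\eps D\tilde g(x)=DU(x)$. So the square root equals $W(x)$, and $D_p\Lambda_\eps(v)=DU/W=\sigma$. Moreover,
\[
\frac{d}{d\lambda}\Big|_{\lambda=1}\Lambda_\eps(\lambda v)
=\frac{\langle DU,\,p-\eps D^2\tilde g\,x\rangle+4|x|^2}{W}+\eps\langle x,D\kappa\rangle
=W-\eps f+\eps\langle x,D\kappa\rangle .
\]
By \eqref{eq:kappa}, the right-hand side is $W+\eps\kappa=\Lambda_\eps(v)$.
\end{proof}

\subsection{Even norms}
Adding a linear function to $\phi$ does not change \eqref{eq:reduced}. This allows us to symmetrize a norm without affecting solutions whose normals stay in a cap.

\begin{proposition}\label{prop:even}
Let $\phi\in\N$ and $c_0\in(0,1)$. There exist an even norm $\tilde\phi\in\N$ and $\lambda>0$ such that
\[
\tilde\phi(v)=\phi(v)+\lambda p_1\qquad\text{on }\{v=(p,q):p_1>c_0|v|\}.
\]
\end{proposition}

\begin{proof}
Let $\lambda=c_0^{-1}\max_{\sph^{2n-1}}\phi$, and put
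\[
\phi_\pm(v)=\phi(\pm v)\pm\lambda p_1,\qquad A=\phi_++\phi_-,\qquad B=\phi_+-\phi_- .
\]
The function $A$ is even and positive for $v\neq 0$, while $B$ is odd. Let $h$ be a smooth, even, convex function on $\rr$ with $h(s)=|s|$ for $|s|\geq1$. Then $h\geq0$ and $|h'|\leq1$. Also $h-sh'\geq0$, because this function vanishes for $|s|\geq1$ and has derivative $-sh''$. Define
\[
\tilde\phi=\frac A2\left(1+h\Big(\frac BA\Big)\right).
\]
This function is even, $1$-homogeneous, and smooth and positive outside the origin. If $p_1>c_0|v|$, then $\phi_-(v)\leq0$. Hence $B\geq A$, and $\tilde\phi=\frac12(A+B)=\phi_+$ there.

Finally, with $s=B/A$ and $\omega=DB-s\,DA$,
\[
2D^2\tilde\phi=(1+h-sh'+h')\,D^2\phi_++(1+h-sh'-h')\,D^2\phi_-+\frac{h''}{A}\,\omega\otimes\omega .
\]
The first two coefficients are non-negative, and their sum is at least $2$. Both $D^2\phi_\pm(v)$ are positive definite on $v^\perp$. So $\tilde\phi\in\N$.
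\end{proof}

\subsection{Proof of Theorem \ref{thm:pde}}
For $\eps\in[0,\eps_0]$ and $v=(p,q)\neq0$, define
\[
\beta_\eps(v)=\frac{R_\eps(q/|v|)}{|v|},\qquad\phi_\eps(v)=\frac{\Lambda_\eps(\beta_\eps(v)\,v)}{\beta_\eps(v)} .
\]

\smallskip
\noindent\textbf{Step 1.} The function $\beta_\eps$ is positive and homogeneous of degree $-1$, so $\phi_\eps$ is $1$-homogeneous. By Propositions \ref{prop:slice} and \ref{prop:lagrangian}, $\phi_\eps(v)$ is jointly smooth in $(\eps,v)$, and $\phi_0(v)=|v|$. Since $\N$ is open, $\phi_\eps\in\N$ for small $\eps$, and $\phi_\eps$ tends to the Euclidean norm as $\eps\to0$.

\smallskip
\noindent\textbf{Step 2.} Consider the open set
\[
\mathcal O=\Big\{v=(p,q):|q|>m|v|,\ |q|>\frac m2\Big\}.
\]
For $v\in\mathcal O$, the bound $R_\eps\geq1$ gives $\beta_\eps(v)|q|>m$. Therefore \eqref{eq:homog} implies
\begin{equation}\label{eq:agree}
\phi_\eps=\Lambda_\eps\qquad\text{on }\mathcal O .
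\end{equation}

\smallskip
\noindent\textbf{Step 3.} We claim that
\begin{equation}\label{eq:flux}
D_p\phi_\eps(V_{u^\eps}(x))=\sigma(x)\qquad\text{for every }x\in\rr^n .
\end{equation}
Let $v=(p,q)=V_{u^\eps}(x)$. Then $|v|=W_\eps(x)\geq1$ and $q/|v|=\Theta_\eps(x)$.

If $|\Theta_\eps(x)|>m$, then $v\in\mathcal O$, and \eqref{eq:flux} follows from \eqref{eq:agree} and \eqref{eq:euler}. Otherwise $|\Theta_\eps(x)|<2m$, and \eqref{eq:slice} gives $\beta_\eps(v)=1$. By the chain rule and \eqref{eq:euler},
\[
D\phi_\eps(v)=D\Lambda_\eps(v)+\big(\langle D\Lambda_\eps(v),v\rangle-\Lambda_\eps(v)\big)D\beta_\eps(v)=D\Lambda_\eps(v),
\]
so \eqref{eq:flux} holds in this case too.

Since $\divv\sigma=0$, the function $u^\eps$ solves \eqref{eq:reduced}. The bounds \eqref{eq:bounds} were obtained in Section \ref{sec:candidate}.

\smallskip
\noindent\textbf{Step 4.} Let $|x|=1$ and $v=V_{\eps g}(x)$. By \eqref{eq:g}, $|q|=2$ and $|v|\leq3$, so $v\in\mathcal O$. By \eqref{eq:agree}, near $v$ the function $\phi_\eps$ is the sum of \eqref{eq:shear} and a function of $q$ alone. As $p=\eps Dg(q/2)$ at $v$, we find
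\[
D_p\phi_\eps(V_{\eps g}(x))=0,\qquad D^2_{pp}\phi_\eps(V_{\eps g}(x))=\frac I{2|x|}.
\]
By homogeneity, these identities hold for all $x\neq0$. Thus $\eps g$ solves \eqref{eq:reduced}, and \eqref{eq:hess} holds. \qed

\subsection{Proof of Theorem \ref{thm:main}}
Fix a small $\eps>0$, and set
\[
\Sigma=S_{\eps g},\qquad S=S_{u^\eps}.
\]
By Theorem \ref{thm:pde} and Proposition \ref{prop:calibration}, both hypersurfaces bound global minimizers of $P_{\phi_\eps}$. By \eqref{eq:g} and \eqref{eq:bounds}, Proposition \ref{prop:lipschitz} applies to $\eps g$ with $a=0$ and to $u^\eps$ with $a=1$. This proves (1).

Since $g$ is $2$-homogeneous, $\Sigma$ is a cone. Its intersection with $\{x=0\}$ is $L$. Outside $L$ it is smooth, and it is non-characteristic because $V_{\eps g}\neq0$ there. Its horizontal normal $V_{\eps g}/|V_{\eps g}|$ is a $0$-homogeneous function of $x$ alone. This function is not constant, since its last $n$ components are a positive multiple of $x$. So the normal has no limit at any point of $L$, which proves (2).

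The hypersurface $S$ is smooth, and it is non-characteristic because $u^\eps_1>0$. It is a graph over the $(x,y)$ variables, so it is not a vertical hyperplane. This proves (3). Moreover, $\delta_{1/\lambda}(S)$ is the graph \eqref{eq:ansatz} of $\lambda^{-2}u^\eps(\lambda x)$. By \eqref{eq:bounds}, these functions converge locally uniformly to $\eps g$ as $\lambda\to\infty$. This is (4).

Taking $\eps$ small places $\phi_\eps$ in any given neighborhood of the Euclidean norm. To obtain an even norm, observe that by \eqref{eq:g} and \eqref{eq:bounds} there is $c_0\in(0,1)$ such that $V_{\eps g}(x)$ and $V_{u^\eps}(x)$ belong to the open cone $\{p_1>c_0|v|\}$ for all $x\neq0$. Let $\tilde\phi_\eps$ be the even norm given by Proposition \ref{prop:even}. On this cone, $D_p\tilde\phi_\eps=D_p\phi_\eps+\lambda e_1$. Hence $\eps g$ and $u^\eps$ solve \eqref{eq:reduced} for $\tilde\phi_\eps$ as well, and Proposition \ref{prop:calibration} applies again. \qed

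\subsection{Proof of Theorem \ref{thm:open}}
Fix a small $\eps>0$, and let $\phi$ be either $\phi_\eps$ or $\tilde\phi_\eps$. Both norms satisfy \eqref{eq:hess}. Fix $\alpha\in(0,1)$. We identify $\psi\in C^5(\sph^{2n-1})$ with its $1$-homogeneous extension, and $k\in C^{2,\alpha}(\sph^{n-1})$ with the function $u(x)=|x|^2k(x/|x|)$. The map
\[
\mathcal T(\psi,k)=\divv\big(D_p\psi(Du,2x)\big)\Big|_{\sph^{n-1}}
\]
is of class $C^1$ from $C^5(\sph^{2n-1})\times C^{2,\alpha}(\sph^{n-1})$ to $C^{0,\alpha}(\sph^{n-1})$. It vanishes at $(\phi,\eps x_1)$, which corresponds to $u=\eps g$. By \eqref{eq:hess}, its differential with respect to $k$ at that point is
\[
k\longmapsto\divv\left(\frac{D\big(|x|^2k(x/|x|)\big)}{2|x|}\right)\bigg|_{\sph^{n-1}}=\frac12\big(\Delta_{\sph^{n-1}}k+2(n-1)k\big).
\]
The eigenvalues of $-\Delta_{\sph^{n-1}}$ are $j(j+n-2)$ for $j=0,1,2,\dots$. The number $2(n-1)$ lies strictly between the consecutive eigenvalues $n-1$ and $2n$. So this differential is an isomorphism.

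By the implicit function theorem, $\phi$ has an open neighborhood in $\N$ in which every norm $\psi$ admits a $2$-homogeneous solution $u$ of \eqref{eq:reduced} with
\[
|Du-\eps Dg|\leq\frac\eps2|x|.
\]
In particular $u\in C^1(\rr^n)$, $u_1\geq\frac\eps2|x|$ and $|Du|\leq3\eps|x|$. The matrix $D^2_{pp}\psi(p,q)$ is positive definite for $q\neq0$, so Schauder theory gives $u\in C^\infty(\rr^n\setminus\{0\})$. Propositions \ref{prop:calibration} and \ref{prop:lipschitz} show that $S_u$ satisfies (1) of Theorem \ref{thm:main}. Property (2) follows exactly as for $S_{\eps g}$.

Let $\mathcal U$ be the union of these neighborhoods, over both choices of $\phi$ and all small $\eps$. It contains every $\phi_\eps$, so its closure contains the Euclidean norm. It also contains the partial sums of high order of the expansion of $\tilde\phi_\eps$ in spherical harmonics, and these are even and real-analytic. \qed

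\end{document}
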